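\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\hS}{{\widehat{\Sigma}}}
\newcommand{\hZ}{{\widehat{Z}}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{VANISHING HESSIAN AND SINGULAR LOCUS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hesse claimed that a complex projective hypersurface $V$ with vanishing Hessian is a cone, which is false. We prove that the singular locus $\Sigma$ of $V$ is nevertheless a cone up to homotopy: the complement of a general hyperplane section of $\Sigma$ is contractible. It follows that $\Sigma$ is linear if it is smooth, and that Hesse's claim holds when $V$ is equisingular along $\Sigma$. We also show that the claim holds when $\dim\Sigma\le1$, which answers a question of Siersma and Tib\u{a}r, and we describe the polar image of the counterexamples with $\dim\Sigma=2$.
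\end{abstract}

\maketitle

\section*{Introduction}

Let $V=\{f=0\}\subset\bP^n$ be a reduced complex hypersurface of degree $d\ge2$, with singular locus $\Sigma$. Suppose that the Hessian determinant of $f$ is identically zero. This means that the partial derivatives of $f$ are algebraically dependent, or again that the polar curve of $f$ with respect to a general linear form is empty. Hesse \cite{He} claimed that $V$ is then a cone. Gordan and Noether \cite{GN} showed that this is true for $n\le3$ and false for every $n\ge4$. See \cite{CRS,GR,GRS} for modern accounts and further counterexamples.

\medskip
It remains to understand which singularities allow Hesse's claim to fail. Ciliberto, Russo and Simis \cite[\S2.2]{CRS} ask how large $\Sigma$ has to be, and they show that it contains the dual variety of the polar image. Siersma and Tib\u{a}r \cite{ST1} proved that a counterexample has no isolated singular point, and in \cite{ST2} they ask whether there is one with $\dim\Sigma=1$. On the topological side, a theorem of Dimca and Papadima \cite{DP} says that $V\setminus H$ is contractible for a general hyperplane $H$. Their result concerns a hypersurface, whereas $\Sigma$ need not be equidimensional or a local complete intersection.

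\medskip
Our main result determines the homotopy type of $\Sigma$ from its hyperplane section, with no assumption on $n$, on $d$ or on the singularities.

\begin{theo}\label{main}
Let $V\subset\bP^n$ have vanishing Hessian and let $H$ be a general hyperplane. Let $V_0$ and $\Sigma_0$ be the cones over $V\cap H$ and $\Sigma\cap H$ with vertex $o\notin H$. Then:
\begin{itemize}
\item[$(i)$] the affine variety $\Sigma\setminus H$ is contractible;
\item[$(ii)$] there is a continuous map $\Psi:V\to V_0$, which is a homeomorphism over $V_0\setminus\{o\}$ and sends $\Sigma$ onto $\Sigma_0$, such that both $V\to V_0$ and $\Sigma\to\Sigma_0$ are homotopy equivalences.
\end{itemize}
\end{theo}

We say that $V$ is \emph{equisingular along $\Sigma$} if $\Sigma$ is smooth and, near every non-zero point of the affine cone $\hS$ over $\Sigma$, the function $f$ is a family of isolated singularities with constant Milnor number parametrized by $\hS$. This is the Milnor equisingularity of \cite{LM}. Throughout, $\Sigma$ carries its reduced structure.

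\begin{theo}\label{hesse}
Suppose that $V\subset\bP^n$ has vanishing Hessian and is not a cone. Then:
\begin{itemize}
\item[$(i)$] $\dim\Sigma\ge2$;
\item[$(ii)$] if $\dim\Sigma=2$, the dual variety of the polar image is a curve that spans a plane contained in $\Sigma$. Hence, in suitable coordinates, a single form in $\partial_0f,\partial_1f,\partial_2f$ generates all the relations among the partial derivatives;
\item[$(iii)$] if $\Sigma$ is smooth, it is a linear space;
\item[$(iv)$] $V$ is not equisingular along $\Sigma$.
\end{itemize}
\end{theo}

Part $(i)$ answers the question of Siersma and Tib\u{a}r. It needs only the identities of Gordan and Noether, while our proofs of the other parts use Theorem \ref{main}. Part $(ii)$ extends to every $\bP^n$ the description of the polar image known in $\bP^4$ (see \cite{GN,GR}). For each $n\ge4$, the cubic
$$x_0x_3^2+x_1x_3x_4+x_2x_4^2+x_5^3+\dots+x_n^3$$
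has vanishing Hessian, is not a cone, and is singular exactly along a plane. So the bound in $(i)$ is sharp, and smoothness of $\Sigma$ alone does not imply Hesse's claim.

\medskip
Section \ref{s1} collects what we need about the polar image. Section \ref{s2} treats the case $\dim\Sigma\le1$. In section \ref{s3} we derive both theorems from Propositions \ref{propA} and \ref{propB}, which are established in section \ref{s4}. The second of these depends on certain vector fields on a space of loops (Lemma \ref{fields}), and we build them in section \ref{s5}.

\section{The polar image}\label{s1}

Set $E:=\bC^{n+1}$ and let $f$ be a non-zero form of degree $d\ge2$ on $E$ with vanishing Hessian. Write $\hS:=\{df=0\}\subset E$ and $\Sigma:=\bP(\hS)$. With this definition, neither this section nor the proof of Theorem \ref{main}$(i)$ requires $f$ to be reduced.

\medskip
The closure $\hZ\subset E^*$ of $df(E)$ is an irreducible cone different from $E^*$. Its projectivization $Z$ is the \emph{polar image}. We denote by $Z^\vee\subset\bP^n$ the dual variety of $Z$, which is irreducible. Recall that $V$ is a cone with vertex $[p]$ exactly when the derivative $D_pf$ is zero.

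\medskip
The arguments of this section go back to \cite{GN} (see also \cite{CRS,dB}). Let $U\subset E$ be the dense open set where the Hessian matrix has maximal rank and $df(x)$ is a non-zero smooth point of $\hZ$. For $x\in U$, let $N_x\ne0$ be the kernel of the Hessian matrix at $x$.

\begin{lemma}\label{GN}
For $x\in U$, $v\in N_x$ and $t\in\bC$ one has:
$$df(x+tv)=df(x)\,.$$
Moreover $Z^\vee\subset\Sigma$. If $Z^\vee$ is a cone, for instance a linear space, then $V$ is a cone.
\end{lemma}

\begin{proof}
The image of the Hessian matrix at $x$ is the tangent space of $\hZ$ at $df(x)$. By symmetry, $N_x$ is the annihilator of that tangent space, so it depends only on $df(x)$. By the constant rank theorem, the fiber of $df$ through $x$ is near $x$ a manifold with constant tangent space $N_x$. It is therefore open in $x+N_x$, and the identity follows.

The coefficient of $t^{d-1}$ in the identity gives $df(v)=0$. The spaces $\bP(N_x)$ fill a dense subset of $Z^\vee$, so $Z^\vee\subset\Sigma$. Finally, if $Z^\vee$ is a cone with vertex $[p]$, all its tangent hyperplanes contain $[p]$. By biduality every element of $\hZ$ vanishes on $p$, that is, $D_pf=0$.
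\end{proof}

Choose a form $g$ that vanishes on $\hZ$ and whose differential does not vanish identically on $\hZ$. The vector $dg(df(x))\in E$ belongs to $N_x$ for $x\in U$. Write:
$$dg(df(x))=\rho(x)\,h(x)\,,$$
where $\rho$ is a form and the components $h_0,\dots,h_n$ of $h$ are forms without a common factor. Let $\pi:X\to\bP^n$ be a composition of blow-ups with smooth centers that turns the rational map $[h]$ into a morphism:
$$\varphi:X\to Z^\vee\subset\Sigma\,.$$
The manifold $X$ is simply connected and the fibers of $\pi$ are connected. If $h$ is a constant vector $p$, then $d(D_pf)=0$, so $D_pf=0$ and $V$ is a cone.

\begin{lemma}\label{lines}
The following statements hold:
\begin{itemize}
\item[$(i)$] For every $e\in\pi^{-1}(\Sigma)$, the linear span of $\pi(e)$ and $\varphi(e)$ is contained in $\Sigma$. In particular $\Sigma$ is connected.
\item[$(ii)$] If $h$ is not constant and $y\in\varphi(X)$, then $\varphi$ is not constant on $\pi^{-1}(y)$.
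\item[$(iii)$] Either $\Sigma$ is a point, or each of its irreducible components is covered by lines.
\end{itemize}
\end{lemma}

\begin{proof}
Approach $e$ by general points of $X$. We get sequences $x_j\in U$ and $v_j\in N_{x_j}$ converging to representatives $x$ of $\pi(e)$ and $v$ of $\varphi(e)$. In the limit, Lemma \ref{GN} gives $df(x+tv)=df(x)=0$. This proves the first claim of $(i)$. The second follows because $\varphi(X)$ is connected.

For $(ii)$, take a general $x$ and set $v:=h(x)$. By Lemma \ref{GN}, the product $\rho(x+tv)h(x+tv)$ is a non-zero vector independent of $t$. So both factors are independent of $t$. Since $h$ has positive degree, the leading coefficient gives $h(v)=0$. Thus $h$ vanishes on $\varphi(X)$. Suppose that $\varphi$ is constant on $\pi^{-1}(y)$. As $\pi$ is proper, after renumbering the quotients $h_j/h_0$ are bounded near $y$, and hence holomorphic. Then all the $h_j$ vanish on the hypersurface germ $\{h_0=0\}$ at $y$. This is impossible, since they have no common factor.

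By $(ii)$, every $y\in\Sigma$, with at most one exception, lies under a point $e$ with $\varphi(e)\neq y$. By $(i)$ such a point $y$ is on a line of $\Sigma$. If $y$ belongs to only one irreducible component, the line lies in that component. Since $\Sigma$ is connected, $(iii)$ follows.
\end{proof}

\section{The one-dimensional case}\label{s2}

We begin with $\dim\Sigma\le1$, where Hesse's claim holds literally and no topology is needed.

\medskip
By Lemma \ref{lines}$(iii)$, the set $\Sigma$ is then a point or a finite union of lines. So the irreducible variety $Z^\vee\subset\Sigma$ is a point or a line, and Lemma \ref{GN} shows that $V$ is a cone. This proves Theorem \ref{hesse}$(i)$.

\begin{remark}
In higher dimension the components of $\Sigma$ need not be linear, and Theorem \ref{main}$(i)$ can fail for each of the non-linear ones. Let $f$ be the determinant of a $3\times3$ matrix $(x_{ij})$ with $x_{33}=0$. Its partial derivatives are eight linearly independent cofactors $\Delta_{ij}$, and they satisfy $\Delta_{11}\Delta_{22}=\Delta_{12}\Delta_{21}$. Here $\Sigma\subset\bP^7$ is the union of a $\bP^3$ and two Segre varieties $\bP^1\times\bP^2$, and any two of these meet along the same smooth quadric surface. After removing $H$, the three components have Euler characteristics $1$, $2$ and $2$, and the quadric has Euler characteristic $2$. So $\chi(\Sigma\setminus H)=5-2\cdot2=1$, as the theorem predicts.
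\end{remark}

\section{Proof of the main theorems}\label{s3}

We return to a singular locus of arbitrary dimension. The two statements below will be proved in section \ref{s4}.

\begin{prop}\label{propA}
The projective variety $\Sigma$ is simply connected.
\end{prop}

\begin{prop}\label{propB}
If $\ell\in E^*\setminus\hZ$ and $H=\{\ell=0\}$, then $\Sigma\setminus H$ has the integral homology of a point.
\end{prop}

\subsection{Proof of Theorem \ref{main}: collapsing onto the cone}
\ \\

If $\Sigma$ is a point, $(i)$ is clear. Otherwise, use Lemma \ref{lines} to choose a line $L_S$ in each irreducible component $S$ of $\Sigma$. Take a Whitney stratification of $V$ in which $\Sigma$ and these lines are unions of strata, and let $H$ be a general hyperplane, transversal to the strata. By \cite[Part I, 1.11]{GM}, a neighborhood of $V\cap H$ in $V$ is homeomorphic to the total space of $\mathcal O(1)|_{V\cap H}$, by a homeomorphism that preserves the strata and fixes $V\cap H$.

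\medskip
The space $\Sigma\setminus H$ is connected by Proposition \ref{propB}. By van Kampen's theorem, $\pi_1(\Sigma)$ is the quotient of $\pi_1(\Sigma\setminus H)$ by one fiber circle for each connected component of $\Sigma\cap H$. Each $S\cap H$ is connected, by Bertini's theorem if $\dim S\ge2$ and because $S=L_S$ if $\dim S=1$. So we may take all these circles over points $L_S\cap H$. They then lie in the affine lines $L_S\setminus H$, where they are null-homotopic. Hence:
$$\pi_1(\Sigma\setminus H)\cong\pi_1(\Sigma)=1\,.$$
Since $\Sigma\setminus H$ is triangulable and acyclic, it is contractible. This proves $(i)$.

\medskip
The form $f^2$ has the same polar image as $f$, and its critical locus is $V$. So $V\setminus H$ is contractible as well, which recovers the result of \cite{DP} quoted above. Let $T\subset V$ be the open unit disk bundle over $V\cap H$. The compact sets $V\setminus T$ and $\Sigma\setminus T$ are deformation retracts of $V\setminus H$ and $\Sigma\setminus H$, so they are contractible. They also have mapping cylinder neighborhoods in $V$ and $\Sigma$. Collapsing them therefore gives homotopy equivalences onto the Thom spaces of $\mathcal O(1)$ over $V\cap H$ and $\Sigma\cap H$. These Thom spaces are $V_0$ and $\Sigma_0$, and $(ii)$ follows.

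\subsection{Proof of Theorem \ref{hesse}: the remaining cases}
\ \\

From here to the end of the section $V$ is not a cone. So $Z^\vee$ is not a cone and $h$ is not constant.

\medskip
\underline{Proof of $(ii)$.} Assume that $\dim\Sigma=2$. Suppose first that $S:=Z^\vee$ is a surface. Then it is a component of $\Sigma$, so it is a ruled surface, and it is not a cone. Apart from planes and smooth quadrics, a ruled surface has only one line through its general point. In the quadric case we choose one of the two rulings. We obtain a $\bP^1$-bundle $\tilde S$ over a smooth projective curve $B$ and a birational morphism $\nu:\tilde S\to S$ that embeds the fibers as lines. The morphism $\nu$ is finite, since a contracted curve would give a point common to all these lines. Let $\Delta\subset S$ be a curve outside which $\nu$ is an isomorphism, and set $\tilde\Delta:=\nu^{-1}(\Delta)$.

\medskip
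Let $H$ be general, and let a superscript $\circ$ denote the removal of $H$ or of its preimage. We use the fact that an affine variety of dimension $k$ has no homology above degree $k$ (see \cite{Ha}). As $H$ contains no line of the ruling, $\tilde S^\circ$ is a bundle of affine lines over $B$, so $H_2(\tilde S^\circ)\ne0$. Since $H_2(\tilde\Delta^\circ)=0$, the map:
$$H_2(\tilde S^\circ)\to H_2(\tilde S^\circ,\tilde\Delta^\circ)\cong H_2(S^\circ,\Delta^\circ)$$
is injective. It factors through $H_2(S^\circ)$, so $H_2(S^\circ)\ne0$. Let $S'$ be the union of the other components of $\Sigma$. By excision and the same vanishing:
$$H_3(\Sigma^\circ,S^\circ)\cong H_3\big((S')^\circ,(S'\cap S)^\circ\big)=0\,.$$
Hence $H_2(\Sigma^\circ)\neq0$, which contradicts Theorem \ref{main}.

\medskip
So $Z^\vee$ is a curve other than a line, and $\varphi(X)=Z^\vee$. For $y\in Z^\vee$, the connected algebraic set $\varphi(\pi^{-1}(y))$ is not a point, by Lemma \ref{lines}$(ii)$, so it is all of $Z^\vee$. By Lemma \ref{lines}$(i)$, the secant variety of $Z^\vee$ is then contained in $\Sigma$. The secant variety of a non-planar irreducible curve has dimension three. Therefore $Z^\vee$ spans a plane, and this plane lies in $\Sigma$. By biduality $Z$ is a hypersurface, namely a cone over the dual plane curve, which gives the last assertion.

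\medskip
\underline{Proof of $(iii)$.} Let $\Sigma$ be smooth. It is connected, say of dimension $s$. Since $\Sigma\setminus H$ is a contractible manifold, its integral cohomology with compact supports is concentrated in degree $2s$. So for $0\le i\le2s-2$ both the restriction map and the Gysin map:
$$H^i(\Sigma)\to H^i(\Sigma\cap H)\to H^{i+2}(\Sigma)$$
are bijective. Their composition is the product with the hyperplane class. Thus the $s$-th power of that class generates $H^{2s}(\Sigma;\mathbb Z)$, and $\Sigma$ has degree one.

\medskip
\underline{Proof of $(iv)$.} Suppose that $V$ is equisingular along $\Sigma$. By $(iii)$, the cone $\hS$ is a linear subspace of $E$. Constancy of the Milnor number implies Thom's condition: at a non-zero point of $\hS$, every limit of tangent hyperplanes to the level sets of $f$ contains the tangent space of $\hS$ (see \cite{LS} and \cite[Theorem 2.3]{LM}).

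Take $x\in U$ and $0\neq v\in N_x$. By Lemma \ref{GN} we have $v\in\hS$ and:
$$df(v+x/t)=t^{1-d}\,df(x)\,.$$
Letting $t\to\infty$, we see that $\ker df(x)$ is such a limit at $v$. So $df(x)$ vanishes on $\hS$ for every $x\in U$. Hence $V$ is a cone with vertex $\Sigma$, a contradiction.

\section{Proof of Propositions \ref{propA} and \ref{propB}}\label{s4}

\subsection{Proof of Proposition \ref{propA}: sliding loops along lines}
\ \\

The map $\pi:\pi^{-1}(\Sigma)\to\Sigma$ is proper and surjective, with connected fibers. So every connected covering of $\Sigma$ pulls back to a connected covering, and $\pi$ is surjective on fundamental groups. It is therefore enough to contract $\pi\circ c$, where $c$ is a loop in $\pi^{-1}(\Sigma)$.

\medskip
The loops $\pi\circ c$ and $\varphi\circ c$ define complex line subbundles $\mathcal L$ and $\mathcal L'$ of $S^1\times E$. Choose a nowhere zero section $v$ of $\mathcal L$. On the closed set where $\mathcal L=\mathcal L'$, it is also a section of $\mathcal L'$. Extend this to a nowhere zero section $w$ of $\mathcal L'$, first to a neighborhood and then across finitely many arcs, using that $\bC^*$ is connected.

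For $0\le t\le1$ the vector $(1-t)v+tw$ never vanishes, and it lies in $\hS$ by Lemma \ref{lines}$(i)$. So $\pi\circ c$ is freely homotopic in $\Sigma$ to $\varphi\circ c$. The latter is null-homotopic, because $\varphi$ maps the simply connected manifold $X$ into $\Sigma$.

\subsection{Proof of Proposition \ref{propB}: thickening points to loops}
\ \\

We use the action functional of the periodic Hamiltonian $N\re(e^{-i\theta}f)$ on a space of Fourier polynomials, together with an isolating block in the manner of Conley and Zehnder \cite{CZ}. The idea that Hamiltonian loops detect jets of $f$ comes from work on the Floer homology of the monodromy of isolated singularities \cite{McL,BFLN,FP}. The argument below is finite dimensional and uses no Floer theory. Cohomology is sheaf cohomology with integer coefficients.

\medskip
\underline{First step: reducing to a convex cap.}
\medskip

Fix a Hermitian norm on $E$ with $|\ell|=1$. The closed cone $\hZ$ meets $\bC\ell$ only at the origin. So there is $0<\epsilon\le1$ such that:
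\begin{equation}\label{gap}
|\xi+\lambda\ell|\ge\epsilon|\xi|\qquad\text{for all }\xi\in\hZ,\ \lambda\in\bC\,.
\end{equation}
For $0<\delta\le\epsilon/4$ consider the convex cone $\Gamma:=\{x\in E:\re\ell(x)\ge\delta|x|\}$, and set:
$$K:=\Gamma\cap\{\re\ell\le1\}\,,\qquad K':=\Gamma\cap\{\re\ell=1\}\,,\qquad D:=K\setminus K'\,.$$
We will show that:
\begin{equation}\label{goal}
H^*_c(\hS\cap D)=H^*(\hS\cap K,\hS\cap K')=0\,.
\end{equation}
This is enough. Indeed, $\hS\cap K$ is star-shaped, so \eqref{goal} says that the compact semialgebraic set $\hS\cap K'$ is acyclic. As $\delta\to0$ these sets exhaust $\hS\cap\{\re\ell=1\}$, which is homeomorphic to $(\Sigma\setminus H)\times\bR$ by the map $x\mapsto([x],\operatorname{Im}\ell(x))$. From now on $\delta$ is fixed.

\medskip
\underline{Second step: constructing the block.}
\medskip

For an integer $N\ge1$, let $P$ be the space of loops:
$$\eta(\theta)=\sum_{0<|k|\le N}\eta_k\,e^{ik\theta}\,,\qquad\eta_k\in E\,,$$
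with the norm $\|\eta\|^2:=\sum k^2|\eta_k|^2$. The Cauchy--Schwarz inequality gives $|\eta(\theta)|\le2\|\eta\|$. Write $\eta=\eta_++\eta_-$ and $P=P_+\oplus P_-$, according to the sign of $k$. Denote by $\oint$ the mean value over the circle, and define on $E\times P$:
$$\Phi(x,\eta):=\oint e^{-i\theta}f\big(x+\eta(\theta)\big)\,,\qquad A:=N\re\Phi+\frac12\sum k|\eta_k|^2\,.$$
For $0<a<1/4$ consider the compact sets:
\begin{align*}
M&:=\{(x,\eta)\in K\times P:\ \|\eta_+\|\le1,\ \|\eta_-\|\le1,\ A\ge-a\}\,,\\
M'&:=M\cap\big(\{x\in K'\}\cup\{\|\eta_+\|=1\}\big)\,.
\end{align*}
Set $W:=M\setminus M'$, and write $M_x$ and $W_x$ for the fibers over $x$. We call a vector field \emph{adapted} if the derivative of $\|\eta_+\|^2$ along it is positive where $\|\eta_+\|=1$, and the derivative of $\|\eta_-\|^2$ is negative where $\|\eta_-\|=1$.

\begin{lemma}\label{fields}
There is a constant $C_0$ such that, for every $a\in(0,1/4)$ and every $N$ large enough in terms of $a$, there exist:
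\begin{itemize}
\item[$(i)$] a smooth adapted vector field $\Xi$ near $M$, whose $E$-component lies in the interior of $\Gamma$, such that $dA(\Xi)>0$ on $M\cap\{A=-a\}$;
\item[$(ii)$] for each $x\in K$ with $|df(x)|>C_0\sqrt a$, a smooth adapted vector field $\Xi_x$ near $M_x$ in $\{x\}\times P$, such that $dA(\Xi_x)>0$ on all of $M_x$.
\end{itemize}
\end{lemma}

We postpone the proof to section \ref{s5}, and we fix $a$ and $N$ as in the lemma.

\medskip
Along a forward trajectory of $\Xi$ starting in $M$, the point $x$ stays in $\Gamma$, because $\Gamma$ is a convex cone containing its velocity. The trajectory cannot leave $M$ through $\{A=-a\}$ or $\{\|\eta_-\|=1\}$, where $\Xi$ points inwards. The function $\re\ell$ grows at a rate bounded away from zero. So the trajectory reaches $M'$ in finite time, and it then leaves $M$ at once. Since $M'$ is closed, the exit time is continuous, and the flow deformation retracts $M$ onto $M'$. Hence:
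$$H^*_c(W)=0\,.$$

Set $T_a:=\{x\in D:|df(x)|\le C_0\sqrt a\}$. For $x\in D\setminus T_a$, the same reasoning applies to $\Xi_x$, with $A$ as the increasing function, and gives $H_c^*(W_x)=0$. By the Leray spectral sequence with compact supports, the open part of $W$ lying over $D\setminus T_a$ has no compactly supported cohomology. So the closed part $W(a)$ of $W$ lying over $T_a$ satisfies:
\begin{equation}\label{vanish}
H^*_c\big(W(a)\big)=0\,.
\end{equation}

\medskip
\underline{Third step: recovering the critical locus.}
\medskip

Let $O$ be the open unit ball of $P_+$. If $\eta\in P_+$, then $f(x+\eta(\theta))$ is a polynomial in $e^{i\theta}$, and $\Phi(x,\eta)$ is its linear coefficient $df(x)(\eta_1)$. So $A\ge0$ on $\hS\times P_+$. We obtain two proper maps:
$$(\hS\cap D)\times O\ \longrightarrow\ W(a)\ \longrightarrow\ T_a\times O\,,$$
where the first sets $\eta_-=0$ and the second forgets $\eta_-$. Their composition is the inclusion. By \eqref{vanish} and the K\"unneth formula, the restriction map:
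$$H_c^*(T_a)\to H_c^*(\hS\cap D)$$
is zero. This holds for every small $a$. As $a\to0$ the closed sets $T_a$ decrease to $\hS\cap D$, so by continuity of cohomology every class in $H_c^*(\hS\cap D)$ extends to some $T_a$. This proves \eqref{goal}, and with it Proposition \ref{propB}.

\section{Proof of Lemma \ref{fields}: constructing the vector fields}\label{s5}

For $(x,\eta)\in M$, all the points $x+\eta(\theta)$ lie in a closed ball of $E$ that is independent of $a$ and $N$. By Euler's identity, $0$ is the only critical value of $f$. So the gradient inequality of \L ojasiewicz \cite{Lo} and compactness give $0<\kappa\le1$ such that on this ball:
\begin{equation}\label{loj}
|f|\le C\,|df|^{1+\kappa}\,.
\end{equation}
Here and below, $C$ stands for various constants that depend only on $f$, $\ell$, $\epsilon$ and $\delta$.

\subsection{First step: the dilation field}
\ \\

At a point $(x,\eta)$ set:
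$$u(\theta):=e^{-i\theta}\,df\big(x+\eta(\theta)\big)\in\hZ\,,\qquad c_k:=\oint e^{ik\theta}u(\theta)\in E^*\,.$$
Then $d\Phi(\dot x,\dot\eta)=c_0(\dot x)+\sum c_k(\dot\eta_k)$.

\medskip
Let $R$ be the vector field given by $\dot x=0$ and $\dot\eta_k=k\eta_k$, that is, $\dot\eta=-i\eta'$. It is adapted. An integration by parts gives:
$$d\Phi(R)=-i\oint e^{-i\theta}\frac{d}{d\theta}f\big(x+\eta(\theta)\big)=\Phi\,.$$
Since $\big|\sum k|\eta_k|^2\big|\le\|\eta\|^2$, it follows that:
\begin{equation}\label{dil}
dA(R)=N\re\Phi+\|\eta\|^2\ \ge\ A+\tfrac12\|\eta\|^2\,.
\end{equation}
In particular, $dA(R)>0$ at every point of $M$ where $\|\eta_+\|=1$ or $\|\eta_-\|=1$.

\subsection{Second step: locating the vertical critical points}
\ \\

Call $(x,\eta)\in M$ \emph{vertically critical} if $dA$ vanishes there on $\{0\}\times P$. At such a point, differentiating in $\eta_k$ gives:
\begin{equation}\label{crit}
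N|c_k|=|k|\,|\eta_k|\qquad\text{for }0<|k|\le N\,.
\end{equation}
Also $dA(R)=0$, so \eqref{dil} and the definition of $A$ give:
\begin{equation}\label{size}
N\re\Phi=-\|\eta\|^2\,,\qquad\tfrac12\|\eta\|^2\le-A\le\tfrac32\|\eta\|^2\,.
\end{equation}
Thus $\|\eta\|\le\sqrt{2a}$. The coefficient $c_1$ is the mean value of $df(x+\eta(\theta))$, so $|df(x)-c_1|\le C\|\eta\|$. By \eqref{crit} we also have $|c_1|\le\|\eta\|$. Therefore there is $C_0$, independent of $a$ and $N$, such that every vertically critical point satisfies:
\begin{equation}\label{near}
|df(x)|\le C_0\sqrt a\,.
\end{equation}

\subsection{Third step: using the vanishing of the Hessian}
\ \\

We claim that, for $N$ large in terms of $a$, at each vertically critical point with $A=-a$ there is a vector $v$ in the interior of $\Gamma$ such that:
$$dA(v,0)=N\re c_0(v)>0\,.$$

Suppose that this fails at some such point, so that $\re c_0\le0$ on $\Gamma$. The cone $\Gamma$ is dual to the closed convex cone spanned by the ball of radius $\delta$ around $\ell$ in $E^*$. Hence $c_0=-\lambda(\ell+\omega)$, with $\lambda\ge0$ and $|\omega|\le\delta$. Writing $\|\cdot\|_2$ for the $L^2$ norm associated to $\oint$, we get:
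$$|c_0+\lambda\ell|\le\lambda\delta\le2\delta|c_0|\le\frac\epsilon2\,\|u\|_2\,.$$
Since $u$ takes its values in $\hZ$, inequality \eqref{gap} gives $\epsilon|u|\le|u-c_0|+|c_0+\lambda\ell|$ at every $\theta$. Therefore:
$$\frac\epsilon2\,\|u\|_2\le\|u-c_0\|_2\,.$$
We bound the right-hand side by Parseval's formula. For $0<|k|\le N$ we use \eqref{crit}, and for $|k|>N$ we use $\|u'\|_2\le C(1+\|\eta\|)$. This gives:
$$\|u-c_0\|_2^2=\sum_{k\ne0}|c_k|^2\le\frac{\|\eta\|^2+\|u'\|_2^2}{N^2}\le\frac C{N^2}\,.$$
So $\|u\|_2\le C/N$. Now \eqref{size}, \eqref{loj} and H\"older's inequality yield:
$$\frac{2a}3\le\|\eta\|^2\le N|\Phi|\le CN\oint|u|^{1+\kappa}\le CN\|u\|_2^{1+\kappa}\le CN^{-\kappa}\,.$$
This is false for large $N$, and the claim is proved.

\subsection{Fourth step: gluing}
\ \\

The conditions imposed on $\Xi$ are strict and convex. Using a partition of unity, it is enough to satisfy them at each point of $M$ separately. Fix a vector $v_0$ in the interior of $\Gamma$.
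\begin{itemize}
\item[$(a)$] If $\|\eta_+\|=1$ or $\|\eta_-\|=1$, take $(v_0,0)+tR$ with $t$ large. This works by the first step.
\item[$(b)$] At any other point that is not vertically critical, choose $w\in P$ with $dA(0,w)>0$ and take $(v_0,tw)$ with $t$ large.
\item[$(c)$] At a vertically critical point, take the vector $(v,0)$ of the third step if $A=-a$, and take $(v_0,0)$ if $A>-a$.
\end{itemize}
This proves $(i)$.

\medskip
If $|df(x)|>C_0\sqrt a$, then \eqref{near} shows that $M_x$ has no vertically critical point. Gluing $R$ at the points of type $(a)$ with $(0,w)$ at the points of type $(b)$ gives $\Xi_x$. This proves $(ii)$.

\end{document}
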